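\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\title{Tight Cell-probe Bounds for Dynamic Interval Union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the cell-probe complexity of maintaining the length of a union of integer intervals in $[0,n]$ under insertions and deletions. With $w$-bit cells and query time $t_q\le n/2$, the optimal update time is
\[
\Theta\left(1+\frac{\log(n/t_q)}{\log\bigl(2+w/\log(n/t_q)\bigr)}\right).
\]
The upper bound is deterministic and worst-case. The lower bound allows amortization, and it allows each answer to be correct with only a small constant probability. For $w=\Theta(\log n)$, constant update time thus forces query time $n/\log^{O(1)}n$, where the previous bound, due to Yu [STOC'16], was $n/2^{O(\sqrt{\log n})}$. More generally, we find the optimal total cost for any numbers of updates and queries, any word size and any expected fraction of correct answers.

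As an application, we show that constant update time forces linear query time for dynamic $s$-$t$ distances in weighted outerplanar graphs.
\end{abstract}

\section{Introduction}

Klee's measure problem~\cite{Klee} asks for the volume of a union of axis-parallel boxes. In the plane, Bentley's algorithm~\cite{Bentley} moves a line across the rectangles and keeps track of how much of it is covered. For integer coordinates this bookkeeping is the \emph{dynamic interval union} problem. Its state is an initially empty multiset of intervals, and it has three operations:
\begin{itemize}
\item \texttt{insert}$(a,b)$ adds a copy of $[a,b]$, where $0\le a\le b\le n$ are integers;
\item \texttt{delete}$(a,b)$ removes a copy of $[a,b]$ that is present;
\item \texttt{query}$()$ reports the length of the union.
\end{itemize}
Insertions and deletions are called \emph{updates}. A segment tree has update time $O(\log n)$ and query time $O(1)$. How much faster can updates become if queries are rare, or are allowed to be slow?

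Yu~\cite{Yu} showed that $n^{1-\epsilon}$ updates and $n^{\epsilon}$ queries require $\Omega(\epsilon^2n^{1-\epsilon}\log n)$ probes, if cells have $\Theta(\log n)$ bits and all answers are simultaneously correct with probability $95\%$. This gives the trade-off $t_q\ge n/2^{O(\sqrt{t_u\log n})}$ between update time $t_u$ and query time $t_q$. To our knowledge these bounds have not been improved. They are optimal for fixed $\epsilon$, but the order of growth was left open for $\epsilon\to0$ and for larger cells. We settle all of these cases.

\begin{theorem}\label{thm:main}
Let $1\le Q\le U$, let the word size be $w=\Omega(\log(nU))$, and put
\[
R=\max\{2,\,nQ/U\},\qquad \tau=\frac{\log\min\{Q,R\}}{\log(2+w/\log R)} .
\]
Consider sequences of at most $U$ updates and at most $Q$ queries for dynamic interval union over $[0,n]$.
\begin{enumerate}[(a)]
\item There is a distribution over such sequences on which, for every $\gamma\in(0,1]$, any randomized data structure that answers an expected fraction $\gamma$ of the queries correctly makes $\Omega(U(1+\gamma\tau))$ probes in expectation.
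\item A deterministic data structure handles every such sequence with $O(U(1+\tau))$ probes.
\end{enumerate}
\end{theorem}

The dependence on $\gamma$ is optimal too, since one can toss a single coin and run the structure of (b) with probability $\gamma$. The assumption $Q\le U$ loses nothing, since a repeated query can return a stored answer. In Yu's setting, with $1/\log n\le\epsilon\le1/2$, the complexity is
\[
\Theta\left(\frac{\epsilon}{\log(1/\epsilon)}\,n^{1-\epsilon}\log n\right).
\]
Part (a) also proves, in a sharper form, the constant-fraction bound that is stated without proof as Theorem~1$'$ in~\cite{Yu}.

In the two corollaries below, operation sequences have polynomial length. The lower bounds hold for amortized expected times $t_u,t_q\ge1$, and require only that each answer be correct with some constant probability $\gamma>0$.

\begin{corollary}\label{cor:trade}
Let $w=\Omega(\log n)$, $1\le t_q\le n/2$ and $x=\log(n/t_q)$. The best update time for dynamic interval union with query time $O(t_q)$ is $\Theta(1+x/\log(2+w/x))$, and it is attained deterministically in the worst case. In particular, $t_q\ge n/(2+w/t_u)^{O(t_u)}$.
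\end{corollary}

As in~\cite{Yu}, the lower bound goes through the \emph{batch partial sum} problem. Here the state is an array $(A_{k,j})$ over a prime field $\F_p$, with $k\in[K]=\{1,\dots,K\}$ and $0\le j<B$, initially zero:
\begin{itemize}
\item \texttt{update}$(\mathbf j,\mathbf v)$ performs $A_{k,j_k}\leftarrow v_k$ in every row $k$;
\item \texttt{query}$(\mathbf j)$ reports the single field element $\sum_k\sum_{j\le j_k}A_{k,j}$.
\end{itemize}

\begin{theorem}\label{thm:bps}
Let $B\ge2$ be a power of two, $p\ge B$ a prime, $K\ge1$ and $Q\ge B$. There is a distribution over sequences of $Q$ updates and $Q$ queries for batch partial sum with the following property. If a data structure makes $T$ probes in expectation and answers an expected fraction $\gamma$ of the queries correctly, then
\[
1+\frac{T}{KQ}=\Omega\left(\frac{\gamma\log B}{\log(2+w/\log p)}\right).
\]
\end{theorem}

For $w\ge\log p$ this is matched by keeping, for each row, a tree of degree $\Theta(2+w/\log p)$ with packed sums. The previous bound for $T/(KQ)$ was $\Omega(\log^2B/(w+\log B))$~\cite{Yu}. When $\log p=\Theta(\log B)$ and $w=\log^2B$, that bound is a constant, while the truth is $\Theta(\log B/\log\log B)$.

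\begin{corollary}\label{cor:graph}
Let $w=\Theta(\log n)$, and consider $n$-vertex graphs under edge insertions and deletions.
\begin{enumerate}[(a)]
\item Counting strongly connected components requires $t_q\ge n/(2+\log n/t_u)^{O(t_u)}$.
\item Reporting the distance between two fixed vertices requires $t_q\ge n/2^{O(t_u)}$, even in outerplanar graphs with nonnegative $O(\log n)$-bit weights.
\end{enumerate}
\end{corollary}

Both bounds improve on the $n/2^{O(\sqrt{t_u\log n})}$ obtained for these problems in~\cite{Yu}.

\subsection{Cell-probe Model}

We work in Yao's model~\cite{Yao}. Memory consists of $w$-bit cells with $O(w)$-bit addresses, and its initial contents may depend on the parameters of the problem. An operation makes an adaptive sequence of probes, each of which reads a cell and may overwrite it. Computation is free. Operations share a random string and otherwise communicate only through memory.

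We charge every operation at least one probe. This convention only supplies the additive term in Theorem~\ref{thm:main}(a). Without it, the proof gives $U(c\gamma\tau-C)$ for constants $c,C>0$.

\subsection{Previous Cell-probe Lower Bounds}

Fredman and Saks~\cite{FS} introduced the method of classifying cells by age, and of averaging over time windows to handle amortization. P\v{a}tra\c{s}cu and Demaine~\cite{PD} charged each probe to the preceding access to the same cell. They proved the tight bound $\Theta(\log B/\log(2+w/\delta))$ for a single array with $\delta$-bit updates. Theorem~\ref{thm:bps} says that $K$ arrays cost $K$ times as much, even if only the sum of the $K$ answers is wanted.

P\v{a}tra\c{s}cu and Thorup~\cite{PT} found the first sharp thresholds: for fully dynamic connectivity with zero error, $t_u=o(\log n)$ forces $t_q\ge n^{1-o(1)}$. Their proof has the same quadratic dependence on $\epsilon$ as Yu's. Alman, Wang and Yu~\cite{AWY} used the online arrival of queries to prove logarithmic bounds under high error. Super-logarithmic bounds are known for several other problems~\cite{Larsen,WY,LWY,Ko1,Ko2}. These are polylogarithmic bounds on the query time and do not address the range studied here.

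\subsection{Technical Contributions}

Yu's proof counts the bits that pass from one time period to the next. A cell has room for $w/\log p$ array entries, so this count loses a factor of $w/\log p$. For a batch of queries the loss can be real, because a party who knows the batch can pack the relevant entries together. We show that a data structure, which writes its cells before it sees the queries, cannot gain from such packing. A successful query must read $\Omega(K)$ cells from each of $\Omega(\log B/\log(2+w/\log p))$ age ranges.

The main difficulty is that the answer is only one field element, so it is not clear that the query must learn anything about the individual summands. We run many hypothetical queries from one memory state and argue in three steps.
\begin{enumerate}
\item A query that reads few cells of a given age learns little about \emph{its own} $K$ summands, although those cells may contain far more than $K\log p$ bits. We prove this by resampling the query conditioned on the cells it read. This is the main new step.
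\item Revealing one random set of cells makes the data and the queries exactly independent, at a small cost in entropy to each.
\item If independent data and queries both have nearly full entropy, then the sums cannot be predicted.
\end{enumerate}
Several ingredients are borrowed. The reduction and the hard distribution are Yu's. Running many queries from one state, and separating two sets of cells by a short message, appear in~\cite{PD,PT}. Step~3 combines Yu's counting of query vectors in a subspace with an entropy argument in the spirit of Chang's inequality~\cite{IMR}. The upper bound applies the packed nodes of~\cite{Dietz,RRR} to a tree of minima and their multiplicities, as used in~\cite{NS}.

\subsection{Overview}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:ds} derives the data structure lower bounds from a lemma about a communication game, and Section~\ref{sec:comm} proves that lemma. Section~\ref{sec:graph} treats graphs, and Section~\ref{sec:final} lists what remains open. The upper bounds are in Appendix~\ref{sec:upper}.

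\section{Preliminaries on Information Theory}\label{sec:pre}

Logarithms are binary, and $H$ and $I$ denote entropy and mutual information. For random variables $A$ and $C$, we write $\Pr[A\mid C]$ for the conditional probability of the value that $A$ actually takes. Besides the chain rule, we use the following standard facts and their conditional versions.
\begin{enumerate}[(F1)]
\item For all distributions $\mu$ and $\nu$,
\[
H(A)\le\E\log\frac1{\mu(A)},\qquad I(A;C)\le\E\log\frac{\Pr[A,C]}{\mu(A)\nu(C)} .
\]
In particular, entropy is at most the expected length of a prefix-free encoding, and $I(A;C)\le\E\log(\Pr[C\mid A]/\nu(C))$.
\item If $C_1,\dots,C_r$ are independent given $A$, then $I(A;C_1,\dots,C_r)\le\sum_jI(A;C_j)$.
\item If $A\in\F_p$ takes some value with probability $\beta$, then $H(A)\le1+(1-\beta)\log p$.
\end{enumerate}
We also use $\log\frac1{1-q}\le2q$ for $0\le q\le1/2$. Throughout, $\delta=\log p$.

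\section{Lower Bounds for Dynamic Interval Union and Batch Partial Sum}\label{sec:ds}

We first deduce the main lower bound from Theorem~\ref{thm:bps}, using the reduction of~\cite{Yu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\min\{Q,R\}$ is bounded by a constant, then $\tau=O(1)$, and $U$ updates followed by a query suffice. Otherwise $R=nQ/U$. Let
\[
K=\max\{1,\lfloor U/(4Q)\rfloor\},\qquad Q'=\min\{Q,\lfloor U/4\rfloor\}.
\]
Then $K\le U/Q$, $Q'=\Theta(Q)$ and $\Omega(U)\le4KQ'\le U$. Choose a prime $p\in[\sqrt R/2,\sqrt R]$, and let $B$ be the largest power of two not exceeding $\min\{Q',p\}$. We have $KBp\le n$, $\log p=\Theta(\log R)$ and $\log B=\Theta(\log\min\{Q,R\})$.

Put $z_{k,j}=((k-1)B+j)p$. Once the entry $A_{k,j}\in\{0,\dots,p-1\}$ has been written, represent it by the interval $[z_{k,j},z_{k,j}+A_{k,j}]$. A batch update takes at most $2K$ interval updates, and $O(K)$ further probes to keep a copy of the array. For a batch query, insert the $K$ intervals $[z_{k,j_k}+p,\,kBp]$, ask for the length of the union, and delete them again. Each segment $[z_{k,j},z_{k,j}+p]$ with $j>j_k$ is fully covered, so the length modulo $p$ is the required sum.

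Apply this to the distribution of Theorem~\ref{thm:bps} with $Q'$ queries. The resulting sequences have $\Theta(U)$ updates, never more than $U$, and $Q'\le Q$ queries. If the interval structure makes $T$ probes on them in expectation, the batch structure makes $T+O(U)$. Hence $1+T/U=\Omega(\gamma\tau)$. Since also $T=\Omega(U)$, the bound follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor:trade}]
Take $Q=n$ and $U=n\lceil t_q\rceil$. The total cost is $O(Ut_u)$ and $\log R=\Theta(x)$, so $t_u=\Omega(1+x/\log(2+w/x))$. It follows that either $x\le t_u$, or $x=O(t_u\log(2+w/x))=O(t_u\log(2+w/t_u))$. This gives the last assertion.
\end{proof}

\paragraph{Hard distribution.}
There are $Q$ rounds $s=0,\dots,Q-1$, each consisting of an update and then a query. In every row, the update of round $s$ writes a uniform element of $\F_p$ to the position obtained by reversing the $\log B$ bits of $s\bmod B$. The query has a uniform argument $\mathbf j\in\{0,\dots,B-1\}^K$. All choices are independent.

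\paragraph{Communication game.}
Alice holds $\Lambda=(X,M,P)$, where $X$ is uniform in $\F_p^{[K]\times[L]}$, $M$ is a memory state, and $P$ is a set of cells. A random variable $W$ is public. These variables may be correlated in any way, provided that $M$ agrees outside $P$ with a memory state $M_W$ determined by $W$.

Bob holds a uniform $Y\in[L]^K$, independent of $(\Lambda,W)$. Knowing $W$ and $Y$, he reads cells of $M$ deterministically and adaptively, never the same cell twice, and then guesses $\sum_kX_{k,Y_k}$. His algorithm is defined on all memory states. A probe to a cell of $P$ is a \emph{hit}; only these probes need Alice's help. Define $\Delta,a,t,h$ by
\[
I(X;W)=\Delta KL\delta,\qquad \E|P|=aKL,\qquad \E[\#\text{probes}]=tK,\qquad \E[\#\text{hits}]=hK .
\]

\begin{lemma}\label{lem:game}
Let $D\ge\max\{2,w/\delta\}$ be an integer dividing $L$, and suppose $D^2\le L\le p$. Then Bob is correct with probability $O(\eta)$, where
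\[
\eta=\Delta+h+(1+a+t)\frac{\log D}{\log L}.
\]
\end{lemma}

The proof is in Section~\ref{sec:comm}. Note that the coefficient of $h$ does not depend on $w$.

\begin{proof}[Proof of Theorem~\ref{thm:bps}]
Let $D$ be the least power of two that is at least $\max\{2,w/\delta\}$, and let $\kappa=\log D/\log B$. We must show that
\begin{equation}\label{eq:goal}
\gamma=O\bigl(\kappa\,(1+T/(KQ))\bigr).
\end{equation}
This inequality is linear in $\gamma$ and $T$, so we may assume that the data structure is deterministic. We may also assume $B\ge D^8$, as otherwise $\kappa>1/8$. Let $\mathcal L$ be the set of powers of $D$ in $[B^{1/4},B^{1/2}]$. Then $|\mathcal L|\ge1/(8\kappa)$, and each $L\in\mathcal L$ satisfies $D^2\le L\le p$ and $3L\le B$.

Fix $L\in\mathcal L$ and a round $s\ge3L$, and put $\ell=L/D$. Let $J$ be the last block of rounds of the form $\{cL,\dots,cL+L-1\}$ that ends by round $s-\ell$. It starts after round $s-3L$. The \emph{middle period} runs from the start of $J$ through round $s-\ell$. The \emph{recent period} follows it and ends just before the query of round $s$. Among the cells probed in the middle period, let $C_{s,L}$ be those probed again in the recent period, and let $P_{s,L}$ be the others. We build a game with $P=P_{s,L}$, in which $M$ is the memory at the end of the recent period.

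\emph{The inputs.} In each row, the rounds of $J$ write to the positions $o+iB/L$, $0\le i<L$, for a fixed offset $0\le o<B/L$. None of these is overwritten by round $s$, because $3L\le B$. Let $X_{k,i}$ be the sum of the values at the first $i$ of these positions in row $k$. Then $X$ is uniform. For the query $\mathbf j$ of round $s$, write
\[
(j_k-o)\bmod B=(Y_k-1)B/L+\rho_k,\qquad Y_k\in[L],\quad 0\le\rho_k<B/L .
\]
The contribution of $J$ to the prefix sum in row $k$ is $X_{k,Y_k}$ if $j_k\ge o$. If $j_k<o$, then $Y_k=L$ and the contribution is $0=X_{k,Y_k}-X_{k,L}$.

\emph{The public information.} Let $W$ consist of
\begin{enumerate}[(i)]
\item all $\rho_k$, and the arguments of all operations before this query except the values written in $J$;
\item the $K$ totals $X_{k,L}$;
\item the addresses in $C_{s,L}$, with their contents at the end of the middle period.
\end{enumerate}
Then $Y$ is uniform and independent of $(\Lambda,W)$, and the correct answer differs from $\sum_kX_{k,Y_k}$ by a function of $(W,Y)$. From $W$ we can simulate everything before $J$, overwrite the cells of $C_{s,L}$, and then simulate the recent period. The resulting state $M_W$ agrees with $M$ outside $P$. Part (i) is independent of $X$, so
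\[
I(X;W)\le K\delta+1+O(w)\E|C_{s,L}|,\qquad\text{whence}\qquad \Delta=O\bigl(1/L+\E|C_{s,L}|/(K\ell)\bigr).
\]
Bob runs the query algorithm, keeping private copies of the cells he has already probed. Let $\gamma_s$ be the success probability of this query, $T_s$ its number of probes, and $N_{s,L}$ its number of hits. Lemma~\ref{lem:game} gives
\begin{equation}\label{eq:one}
\gamma_s=O\left(\frac1K\E\left[\frac{|C_{s,L}|}{\ell}+N_{s,L}\right]+\kappa\,\E\left[1+\frac{|P_{s,L}|}{KL}+\frac{T_s}{K}\right]\right).
\end{equation}

\emph{Summing over $s$ and $L$.} A \emph{link} is a pair of consecutive probes to one cell, and its \emph{span} is the difference of their round numbers. There are no more links than probes. Each cell of $C_{s,L}$ gives a link from the middle period to the recent period. For fixed $L$, a link of span $\alpha$ arises in this way only if $\alpha<3L$, and then for at most $\min\{\alpha,\ell\}$ values of $s$. Each hit gives a link that ends in round $s$ and has span in $[\ell,3L)$. So one link contributes to $\sum_{L,s}(|C_{s,L}|/\ell+N_{s,L})$ at most
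\[
2\sum_{L\in\mathcal L:\ 3L>\alpha}\min\{1,\alpha D/L\}=O(1).
\]
Indeed, at most three powers of $D$ lie in $(\alpha/3,\alpha D]$, and the remaining terms decrease geometrically. Moreover, for fixed $L$ each probe lies in at most $3L$ middle periods, so $\sum_s\E|P_{s,L}|\le3LT$. Summing~\eqref{eq:one}, we obtain
\[
|\mathcal L|\,(\gamma Q-3\sqrt B)\le O\bigl(T/K+|\mathcal L|\,\kappa\,(Q+T/K)\bigr).
\]
Since $1/|\mathcal L|\le8\kappa$ and $\sqrt B=O(\kappa Q)$, this proves~\eqref{eq:goal}.
\end{proof}

\section{Communication Lower Bound}\label{sec:comm}

This section proves Lemma~\ref{lem:game}. We may assume that $L$ exceeds a large constant, since otherwise $\eta=\Omega(1)$. We repeatedly use
\[
1+a+t\le\eta\log L\le\eta\delta .
\]
We identify a query $y\in[L]^K$ with the set of \emph{coordinates} $\{(k,y_k):k\in[K]\}$, and with the indicator vector of that set. For a set $F$ of coordinates, $X_F$ is the restriction of $X$ to $F$.

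The \emph{transcript} $\Pi$ is the \emph{unordered} set of (address, content) pairs of Bob's hits. Listing it takes $1+O(w)|\Pi|$ bits, and $w\le D\delta$. Given $\Lambda$, it is specified by a subset of $P$. Applying (F1) with the distribution that includes each cell of $P$ independently with probability $1/L$ gives $H(\Pi\mid\Lambda)\le hK\log L+2aK$. Therefore
\begin{equation}\label{eq:pi}
H(\Pi)=O(\eta DK\delta),\qquad H(\Pi\mid\Lambda)=O(\eta K\log L).
\end{equation}

Fix $W$, and let $\pi$ be a set of (address, content) pairs with distinct addresses. The \emph{$\pi$-run} of $y$ is Bob's run on input $y$ when the memory is $M_W$ overwritten by $\pi$. We say that $\pi$ \emph{fits} $y$ if this run probes every address in $\pi$. We say that $\pi$ \emph{fits} a value $\lambda$ of $\Lambda$ if all its addresses lie in $P$ and have the listed contents in $M$. By induction on the probes,
\begin{itemize}
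\item[$(*)$] the transcript of $(\lambda,y)$ equals $\pi$ if and only if $\pi$ fits both $\lambda$ and $y$, and the $\pi$-run of $y$ probes no cell of $P$ that is not listed in $\pi$. In that case the $\pi$-run is the true run.
\end{itemize}

\paragraph{Parallel queries.}
Let $m=L/D$, so that $\sqrt L\le m\le L/2$. Independently of $(\Lambda,W)$, choose a uniform tuple $\bY=(Y^1,\dots,Y^m)$ of pairwise disjoint queries. Thus each row receives a uniform sequence of $m$ distinct indices. Run all these queries on the same memory $M$, and call the transcripts $\bP=(\Pi^1,\dots,\Pi^m)$. Each $(\Lambda,W,Y^i,\Pi^i)$ is distributed as in the game. Let $E=Y^1\cup\dots\cup Y^m$, a set of $Km$ coordinates.

For the next two lemmas, fix $i$, write $Y=Y^i$ and $\Pi=\Pi^i$, and let
\[
V=V^i=\bigl(W,\ (Y^j,\Pi^j,X_{Y^j})_{j\ne i}\bigr).
\]
Let $\mathcal A$ be the set of coordinates not used by the other queries. It is determined by $V$ and has $L'=L-m+1\ge L/2$ elements in each row. Given $(V,\Lambda)$, the query $Y$ is uniform among the queries contained in $\mathcal A$. In particular, $Y$ and $\Lambda$ are independent given $V$.

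Conditioning on $\Pi$ destroys this independence, because it reveals that the other probes missed $P$. The first lemma shows that the damage is at most one bit per probe.

\begin{lemma}\label{lem:corr}
$I(\Lambda;Y\mid V,\Pi)\le tK$.
\end{lemma}

\begin{proof}
Condition on a value of $V$. Let $\phi(\lambda,\pi)$ be $1$ if $\pi$ fits $\lambda$, and $0$ otherwise. Let $\psi(y,\pi)$ be $2^{-d}$ if $\pi$ fits $y$ and the $\pi$-run of $y$ makes $d$ probes, and $0$ if $\pi$ does not fit $y$.

For fixed $\lambda$ and $y$, consider a random run in which each probe to $P$ is answered from $M$ or from $M_W$ according to a fresh fair coin, and all other probes are answered from $M_W$. The set of pairs taken from $M$ equals $\pi$ with probability at least $\phi(\lambda,\pi)\psi(y,\pi)$. Hence $\sum_\pi\phi(\lambda,\pi)\psi(y,\pi)\le1$. Put $\Phi(\pi)=\E\phi(\Lambda,\pi)$ and $\Psi(\pi)=\E\psi(Y,\pi)$. By independence, $\sum_\pi\Phi(\pi)\Psi(\pi)\le1$.

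Given $\Pi=\pi$, apply (F1) with
\[
\mu(\lambda)=\Pr[\lambda]\,\phi(\lambda,\pi)/\Phi(\pi),\qquad \nu(y)=\Pr[y]\,\psi(y,\pi)/\Psi(\pi).
\]
We have $\Pr[\Lambda,Y\mid\Pi]=\Pr[\Lambda]\Pr[Y]/\Pr[\Pi]$ and $\phi(\Lambda,\Pi)=1$. Thus
\[
I(\Lambda;Y\mid\Pi)\le\E\log\frac{\Phi(\Pi)\Psi(\Pi)}{\Pr[\Pi]}+\E\log\frac1{\psi(Y,\Pi)} .
\]
The first term is at most $0$ by Jensen's inequality. By $(*)$, the second is the expected number of probes. Now average over $V$.
\end{proof}

Next we show that a transcript says little about the coordinates of the query that produced it. Many queries, covering mostly different coordinates, produce the same transcript, and it is too short to describe the entries of all of them.

\begin{lemma}\label{lem:target}
$H(X_Y\mid V,Y,\Pi)\ge(1-O(\eta))K\delta$.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt L\rceil\ge D$. Given $(V,\Lambda,\Pi)$, draw $Z_1,\dots,Z_r$ independently from the conditional distribution of $Y$. Each $(V,\Lambda,\Pi,Z_j)$ is distributed as $(V,\Lambda,\Pi,Y)$. Let $G=(\Pi,Z_1,\dots,Z_r)$ and $F=Z_1\cup\dots\cup Z_r$. Order all coordinates, and for a coordinate $e$ define
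\[
\xi_e=\log\bigl(p\Pr[X_e\mid X_{<e},V]\bigr),\qquad
\zeta_e=\log\frac{\Pr[X_e\mid X_{<e},V,G]}{\Pr[X_e\mid X_{<e},V]} .
\]
The set $F$ is determined by $G$. Subadditivity and the chain rule therefore give
\begin{equation}\label{eq:three}
r\,H(X_Y\mid V,Y,\Pi)\ \ge\ H(X_F\mid V,G)\ \ge\ \delta\E|F|-\E\sum_{e\in F}\zeta_e-\E\sum_{e\in F}\xi_e .
\end{equation}
We estimate the three terms in turn.

\emph{The size of $F$.} Let $c_j$ be the number of rows in which $Z_j$ repeats a coordinate of $Z_1,\dots,Z_{j-1}$. Given $V$ and these earlier queries, describe each row of $Z_j$ by a flag, followed by one of at most $r$ earlier coordinates or one of $L'$ available ones. This shows
\[
K\log L'-H(\Pi\mid\Lambda)\le H(Z_j\mid V,\Lambda,\Pi,Z_{<j})\le K+K\log L'-\E[c_j]\log(L'/r).
\]
Since $\log(L'/r)=\Omega(\log L)$, \eqref{eq:pi} gives $\E c_j=O(\eta K)$. Hence $\E|F|\ge(1-O(\eta))rK$.

\emph{The terms $\zeta_e$.} For every $e$, the quantity $\E[\zeta_e\mid V,G]$ is an average of relative entropies, so it is nonnegative. Extending the sum from $F$ to all coordinates, and using (F2), Lemma~\ref{lem:corr} and~\eqref{eq:pi}, we get
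\[
\E\sum_{e\in F}\zeta_e\le I(X;G\mid V)\le H(\Pi)+r\,I(\Lambda;Y\mid V,\Pi)=O(\eta rK\delta).
\]

\emph{The terms $\xi_e$.} By the chain rule, $\E\sum_e\xi_e=I(X;V)$. The other queries are independent of $(X,W)$, so
\[
I(X;V)\le I(X;W)+mH(\Pi)+K(m-1)\delta .
\]
Each of the $K(m-1)$ coordinates outside $\mathcal A$ has $\xi_e=\delta$, since $V$ reveals its value. Consequently
\[
\E\sum_{e\in\mathcal A}\xi_e\le I(X;W)+mH(\Pi)=O(\eta KL\delta).
\]
The negative part of $\xi_e$ has expectation at most $1$. Indeed, given $(X_{<e},V)$, that expectation is an average of $p$ numbers of the form $\max\{0,u\log(1/u)\}$, each at most $1$. So the positive parts satisfy $\E\sum_{e\in\mathcal A}\xi_e^+=O(\eta KL\delta)$. Finally, $\xi_e$ is a function of $(X,V)$, and given $(X,V)$ each $Z_j$ is a uniform query inside $\mathcal A$. Therefore
\[
\E\sum_{e\in F}\xi_e\le\sum_{j=1}^r\E\sum_{e\in Z_j}\xi_e^+=\frac r{L'}\E\sum_{e\in\mathcal A}\xi_e^+=O(\eta rK\delta).
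\]
Substitute the three estimates in~\eqref{eq:three} and divide by $r$.
\end{proof}

The correlation allowed by Lemma~\ref{lem:corr} is still much larger than one answer. We now remove it completely, for all $m$ queries at once.

\begin{lemma}\label{lem:sep}
There is a random variable $\Gamma$ that determines $(W,E,\bP)$, such that $X$ and $\bY$ are independent given $\Gamma$, and
\[
H(X_E\mid\Gamma)\ge(1-O(\eta))Km\delta,\qquad H(\bY\mid\Gamma)\ge(1-O(\eta))Km\log m .
\]
\end{lemma}

\begin{proof}
Let $N$ be the set of cells outside $P$ probed by at least one of the $m$ queries. By $(*)$ it is a function of $(W,\bY,\bP)$: for each $i$, collect the cells that the $\Pi^i$-run of $Y^i$ probes and $\Pi^i$ does not list. Let $q=1/D$. Draw a set $S$ of cells that contains $N$, avoids $P$, and includes every other cell independently with probability $q$. Put $\Gamma=(W,E,\bP,S)$.

\emph{Independence.} Condition on $W$. Let $\nu$ be the distribution on sets that includes every cell independently with probability $q$. By $(*)$, the probability of an outcome $(\lambda,\mathbf y,\boldsymbol\pi,S)$ is $\nu(S)$ times the product of
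\[
\Pr[\lambda]\,(1-q)^{-|P|}\,\mathbf 1[\text{every $\pi^i$ fits $\lambda$, and }P\cap S=\emptyset]
\]
and
\[
\Pr[\mathbf y]\,q^{-|N|}\,\mathbf 1[\text{every $\pi^i$ fits $y^i$, and }N\subseteq S].
\]
Here $P$ is part of $\lambda$, and $N$ is computed from $(\mathbf y,\boldsymbol\pi)$ as above. The two conditions on $S$ imply $N\cap P=\emptyset$, which is the remaining requirement in $(*)$. For fixed $(\boldsymbol\pi,S)$, one factor depends only on $\lambda$ and the other only on $\mathbf y$. So $\Lambda$ and $\bY$ are independent given $(W,\bP,S)$. They stay independent when we also condition on $E$, which is a function of $\bY$.

\emph{The entropy of $X_E$.} By the chain rule and Lemma~\ref{lem:target},
\[
H(X_E\mid W,\bY,\bP)\ge\sum_{i=1}^mH(X_{Y^i}\mid V^i,Y^i,\Pi^i)\ge(1-O(\eta))Km\delta .
\]
Apply (F1), comparing $S$ with a set that contains $N$ and includes all other cells independently with probability $q$. This gives
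\[
I(\Lambda;S\mid W,\bY,\bP)\le\E|P|\log\frac1{1-q}\le2aKm=O(\eta Km\delta).
\]
As $H(X_E\mid\Gamma)\ge H(X_E\mid W,\bY,\bP,S)$, the first bound follows.

\emph{The entropy of $\bY$.} Given $(W,\Lambda,E)$, the tuple $\bY$ is uniform over $(m!)^K$ values. Apply (F1) again, now comparing $S$ with a set that avoids $P$ and includes all other cells independently with probability $q$. This gives
\[
I(\bY;S\mid W,\Lambda,E,\bP)\le\E|N|\log D\le mtK\log D .
\]
Hence
\[
H(\bY\mid\Gamma)\ge H(\bY\mid\Gamma,\Lambda)\ge K\log m!-mH(\Pi\mid\Lambda)-mtK\log D .
\]
The second bound follows from~\eqref{eq:pi}, $\log m!\ge m\log m-2m$, and $\log m\ge\frac12\log L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
For each value of $\Gamma$ and each $v\in\F_p^E$, let
\[
\beta(v)=\max_{z\in\F_p}\Pr[\langle X_E,v\rangle=z\mid\Gamma].
\]
Bob's guess for $Y^i$ is determined by $(\Gamma,Y^i)$, and $X$ is independent of $Y^i$ given $\Gamma$. So his success probability is at most $\E\beta(Y^i)$, for every $i$.

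For each value of $\Gamma$, choose a basis $v_1,\dots,v_{Km}$ of $\F_p^E$ greedily: $v_j$ maximizes $\beta$ outside the span of its predecessors. The inner products $\langle X_E,v_j\rangle$ determine $X_E$. By (F3),
\[
H(X_E\mid\Gamma)\le Km+Km\delta-\delta\E\sum_j\beta(v_j).
\]
Lemma~\ref{lem:sep} now gives $\E\sum_j\beta(v_j)=O(\eta Km)$. For $\theta\in[0,1]$, let $\mathcal V_\theta$ be the span of the $v_j$ with $\beta(v_j)>\theta$. By the greedy choice, $\mathcal V_\theta$ contains every $v$ with $\beta(v)>\theta$. Moreover,
\begin{equation}\label{eq:dim}
\int_0^1\E\dim\mathcal V_\theta\,d\theta=\E\sum_j\beta(v_j)=O(\eta Km).
\end{equation}

Fix $\theta$. By Gaussian elimination, $\Gamma$ determines a set $E_\theta\subseteq E$ of size $\dim\mathcal V_\theta$ such that restriction to $E_\theta$ is injective on $\mathcal V_\theta$. Call $i$ \emph{easy} if $\beta(Y^i)>\theta$, and let $n_\theta$ be the number of easy indices. We encode $\bY$ given $\Gamma$. Give each $e\in E$ the \emph{label} $i$ for which $e\in Y^i$. First write one bit for each $e\in E$, saying whether its label is easy. Then write the label of every $e$ that lies in $E_\theta$ or has a label that is not easy.

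The decoder learns directly all queries whose indices are not easy, and so learns which indices are easy. For each easy $i$ it learns the restriction of $Y^i$ to $E_\theta$, and this determines $Y^i\in\mathcal V_\theta$. Thus
\[
H(\bY\mid\Gamma)\le Km+\bigl(Km-K\E n_\theta+\E\dim\mathcal V_\theta\bigr)\log m .
\]
By Lemma~\ref{lem:sep}, $K\E n_\theta\le\E\dim\mathcal V_\theta+O(\eta Km)$. Integrate over $\theta$, using~\eqref{eq:dim} and $\int_0^1n_\theta\,d\theta=\sum_i\beta(Y^i)$. The result is $\frac1m\sum_i\E\beta(Y^i)=O(\eta)$, as required.
\end{proof}

\section{Applications to Dynamic Graph Problems}\label{sec:graph}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
We may assume that $n/t_q$ exceeds a large constant.

(a) We use Yu's reduction. Start with the directed path $0\to1\to\dots\to n-1$, and keep an edge $b\to a$ whenever an interval $[a,b]$ with $a<b$ is present. A table of multiplicities costs $O(1)$ probes per update. The number of strongly connected components is $n$ minus the length of the union. The hard sequences for Corollary~\ref{cor:trade} have $\Omega(n)$ updates, which absorbs the cost of building the path. The bound follows from that corollary.

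(b) Weights let us use Theorem~\ref{thm:bps} directly with a large field. Let $B$ be the largest power of two not exceeding $n/(4t_q)$. Let $K=\lfloor(n-1)/(B+2)\rfloor$ and $Q=B$, and choose a prime $p\in[n,2n]$. Build a path with $K$ sections. Section $k$ has edges of weights $A_{k,0},\dots,A_{k,B-1}\in\{0,\dots,p-1\}$, followed by two edges of weight zero. A batch update replaces $K$ edges.

For a batch query, temporarily add in each section $k$ an edge of weight zero from the far end of edge $j_k$ to the end of the section. The graph remains outerplanar. The distance between the ends of the path is the sum of the $K$ prefix sums, whether the edges are undirected or directed forwards. The whole sequence costs $O(nt_u+Bt_q)=O(nt_u)$ probes. Since $KQ=\Theta(n)$ and $w=O(\log p)$, Theorem~\ref{thm:bps} gives $t_u=\Omega(\log B)=\Omega(\log(n/t_q))$.
\end{proof}

\section{Final Remarks}\label{sec:final}

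Theorem~\ref{thm:bps} keeps Yu's assumption $p\ge B$, which costs nothing for interval union. Our proof needs a large field, because the correlation in Lemma~\ref{lem:corr} must be small compared with $K\log p$. We do not obtain a tight bound over $\F_2$, or for one-bit queries such as whether all of $[0,n]$ is covered.

Our upper bounds use free computation, and we do not claim that they hold on the word RAM. The lower bounds apply there, but only to online algorithms. The complexity of the offline planar Klee's measure problem is not settled by them.

\begin{thebibliography}{99}
\bibitem{AWY} J.~Alman, J.~R.~Wang and H.~Yu. Cell-probe lower bounds from online communication complexity. STOC 2018.
\bibitem{Bentley} J.~L.~Bentley. Algorithms for Klee's rectangle problems. Unpublished notes, 1977.
\bibitem{Dietz} P.~F.~Dietz. Optimal algorithms for list indexing and subset rank. WADS 1989.
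\bibitem{FS} M.~Fredman and M.~Saks. The cell probe complexity of dynamic data structures. STOC 1989.
\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell. An entropic proof of Chang's inequality. SIAM J. Discrete Math., 2014.
\bibitem{Klee} V.~Klee. Can the measure of $\bigcup_1^n[a_i,b_i]$ be computed in less than $O(n\log n)$ steps? Amer. Math. Monthly, 1977.
\bibitem{Ko1} Y.~K.~Ko. An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures. arXiv:2603.25914, 2026.
\bibitem{Ko2} Y.~K.~Ko. Amortized cell-probe lower bounds for dynamic Boolean problems. arXiv:2611.11508, 2026.
\bibitem{Larsen} K.~G.~Larsen. The cell probe complexity of dynamic range counting. STOC 2012.
\bibitem{LWY} K.~G.~Larsen, O.~Weinstein and H.~Yu. Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds. STOC 2018.
\bibitem{NS} G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees. ACM Trans. Algorithms, 2014.
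\bibitem{PD} M.~P\v{a}tra\c{s}cu and E.~D.~Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput., 2006.
\bibitem{PT} M.~P\v{a}tra\c{s}cu and M.~Thorup. Don't rush into a union: take time to find your roots. STOC 2011.
\bibitem{RRR} R.~Raman, V.~Raman and S.~S.~Rao. Succinct dynamic data structures. WADS 2001.
\bibitem{WY} O.~Weinstein and H.~Yu. Amortized dynamic cell-probe lower bounds from four-party communication. FOCS 2016.
\bibitem{Yao} A.~C.~Yao. Should tables be sorted? J. ACM, 1981.
\bibitem{Yu} H.~Yu. Cell-probe lower bounds for dynamic problems via a new communication model. STOC 2016. arXiv:1512.01293.
\end{thebibliography}

\appendix

\section{Matching Data Structures}\label{sec:upper}

For $0\le z<n$, let $g(z)$ be the number of intervals containing $[z,z+1]$. A \emph{shift at $a$} adds a sign $\sigma\in\{+1,-1\}$ to $g(z)$ for all $z\ge a$. An update consists of two shifts, and a shift at $n$ is ignored. A query returns $n$ minus the number of zeros of the nonnegative function $g$.

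Cut the positions into \emph{blocks} of length at most $R$, for an integer $R\ge2$, and let
\[
f=\max\bigl\{2,\lfloor\sqrt{w/\log R}\rfloor\bigr\},\qquad\text{so that}\qquad \log f=\Theta(\log(2+w/\log R)).
\]
We use search trees in which every node covers a range inside one block, every internal node has at most $2f$ children, and $g$ is constant on each leaf. For a node $v$, let $\mu(v)$ be the minimum of $g$ on its range, and let $c(v)$ be the number of positions attaining it. The \emph{gap} of a child $u$ of $v$ is $\mu(u)-\mu(v)\ge0$.

\begin{lemma}\label{lem:tree}
A tree of height $d$ can be stored so that each of the following takes $O(d)$ probes in the worst case:
\begin{enumerate}[(i)]
\item a shift at the left end of a leaf, which reports the change in $\mu$ and the new $c$ at the root;
\item cutting a leaf in two at a given position, if its parent has fewer than $2f$ children.
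\end{enumerate}
All gaps, counts and ranges of the children of a node can be read, or written afresh, in $O(f)$ probes.
\end{lemma}

\begin{proof}
An internal node has a header and $2f$ slots of $O(1)$ cells each. The slot of a child $u$ holds a pointer and an integer $b_u\ge0$, which is the gap of $u$ when the slot was last \emph{refreshed}. For each child, the header holds its slot number, the left end of its range relative to the block, $c(u)$, the correction $e_u=\mathrm{gap}(u)-b_u$, and $\min\{b_u,2f+2\}$.

Every shift through the node refreshes one slot, in cyclic order, and resets its correction to zero. We will see that a shift changes a gap by at most $1$. Hence $|e_u|\le2f$, and the header has $O(f(\log R+\log f))=O(w)$ bits. The header alone identifies the children with gap at most $1$, and their gaps, because $b_u\ge2f+2$ implies a gap of at least $2$.

For (i), find the leaf using the headers. Nodes off the search path lie entirely on one side of the shift, so their stored data remain valid. Process the path upwards. At a node $v$, the minima of the children to the left of the path are unchanged, and those to the right change by $\sigma$. The child on the path has reported its new count and its change, which lies in $\{0,\sigma\}$. So $\mu(v)$ changes by $0$ or $\sigma$, and every gap changes by at most $1$. Only a child whose gap was at most $1$ can attain the new minimum. The header therefore suffices to compute the change in $\mu(v)$, the new $c(v)$ and all new corrections. This takes $O(1)$ probes per node.

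For (ii), both halves have the gap of the old leaf. Read that gap exactly, put the new leaf in a free slot with correction zero, and rewrite the header. The last assertion is immediate from the layout.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:trade}]
Take $R=\lceil n/t_q\rceil$. For each block use a fixed $f$-ary tree with one leaf per position and height $O(1+\log R/\log f)$. Apply a shift only to the tree of the block that contains it. With each root, store $\mu$ and $c$ for the resulting local function, and the sum of the signs of the shifts in that block. On each block, $g$ is the local function plus the sum of the signs in all earlier blocks. A query reads the $O(t_q)$ root records and adds up $c$ over the blocks whose true minimum is zero. Lemma~\ref{lem:tree} gives the stated update time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
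Round $R$ up to an integer. There are $O(U/Q)$ blocks. Let $d\ge1$ be the least integer with $f^d\ge\min\{Q,R\}$, so that $d=O(1+\tau)$. Each block starts as a single leaf below a chain of $d$ internal nodes. We keep a list of all roots, with their ranges and their true values of $\mu$ and $c$.

An update is only appended to a buffer. A query reads the whole list of roots and then processes the buffered shifts in order. For a shift at $a$, it finds the tree containing $a$, cuts a leaf at $a$ if necessary, and applies Lemma~\ref{lem:tree}(i). It adjusts the minima of the later roots in its private copy of the list, which costs no probes. At the end it computes the answer from the list, writes the list back, and empties the buffer.

As soon as a node has $2f$ children, we split it into two nodes with $f$ children each. The new nodes and their parent are rebuilt from the exact gaps and counts in $O(f)$ probes. A root that splits is replaced by two roots in the list, so every tree keeps height $d$.

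A node is created with at most $f$ children, so it gains at least $f$ children before it splits. Within each block, the number of splits at height $j\ge1$ is therefore at most the number of cuts divided by $f^j$. There are at most $2U$ cuts in total, so all splits together cost $O(U)$ probes. If $f^d\ge Q$, there are at most $2U/Q$ splits of roots. If $f^d\ge R$, there are none, because a block admits fewer than $R$ cuts. In either case the list always has $O(U/Q)$ entries, and the total cost is $O(Q\cdot U/Q+Ud)=O(U(1+\tau))$.
\end{proof}

\end{document}
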